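\documentclass[onecolumn,amsmath,amssymb,floatfix,prd]{revtex4}
\begin{document}
\title{Determining the Gluon Spin at an Electron-Ion Collider without a Parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how an Electron-Ion Collider can measure the running integral of the gluon helicity
distribution with no ansatz for the helicity densities and no flavor symmetry. We bound its statistical
error from above and below in closed form, at leading order in QCD and for an ideal detector.
For the running scenario of Aschenauer, Sassot, and Stratmann, no unbiased analysis of the inclusive
data alone can fix the integral over $x>10^{-3}$ to better than $\pm0.29$ (90\% C.L.).
A weighted count of two-jet events from the same runs obeys a sum rule whose variance is bounded by
the momentum sum rule. Its error is at most $\pm0.023$ for $x>10^{-2}$ with jets above $4.5$~GeV.
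At parton level it is at most $\pm0.030$ for $x>10^{-3}$ with a cut of $1.4$~GeV, against about
$\pm0.037$ in the parametrized fit. A second sum rule joins jets above $4.5$~GeV to scaling violations
and reaches $x\simeq10^{-3}$ with $\pm0.035$ at ten times the luminosity.
Corresponding bounds are given for the total orbital angular momentum.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

Almost four decades after polarized deep-inelastic scattering (DIS) revealed that quark spins supply
only a small part of the proton spin \cite{emc}, the share carried by gluons is still poorly known.
Measuring it is a central task of the Electron-Ion Collider (EIC) \cite{yr}.

In the decomposition \cite{jm}
\begin{equation}
\label{eq:spinsum}
\frac12=\frac12\Delta\Sigma+\int_0^1dx\,\Delta g(x)+{\cal L},
\end{equation}
the quark and gluon helicities determine the total orbital angular momentum (OAM) ${\cal L}$ as a
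remainder. An experiment at finite energy has access to the running integral
\begin{equation}
\label{eq:running}
G(x_{\min})=\int_{x_{\min}}^1dx\,\Delta g(x).
\end{equation}
Aschenauer, Sassot, and Stratmann \cite{ass} added inclusive EIC pseudo-data to a global
next-to-leading order (NLO) fit of helicity parton distributions (PDFs). They found a 90\% confidence
level (C.L.) uncertainty on $G$ of about 10\% of $0.37$, or $\pm0.037$, nearly constant for
$x_{\min}\lesssim10^{-3}$. For ${\cal L}$ they found $\pm0.05$.

These numbers presuppose a functional form for the PDFs and constraints from hyperon decays. Later
projections use more flexible forms \cite{borsa}, Monte Carlo sampling \cite{zhou}, neural networks
\cite{haps}, or small-$x$ evolution \cite{manley}, but each still rests on an ansatz or a prior. The
assumptions matter. In Ref.~\cite{zhou} the projected reduction of the error on $G$ moves from about
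60\% to 80--90\% when SU(3) symmetry is imposed. According to a recent review \cite{nocera}, fits do
not yet control the complete gluon moment. A lattice calculation gives $0.231(17)(44)$ for it
\cite{lattice}.

In this paper we ask what the EIC can achieve if the helicity PDFs are arbitrary functions, and obtain
three results.
\begin{itemize}
\item A lower bound, Eq.~(\ref{eq:lower}), on the error of every unbiased determination of $G$ from
inclusive data. It grows like $\ln(1/x_{\min})$.
\item A two-jet sum rule for $G$, Eq.~(\ref{eq:sumrule}), with event weights that contain no PDFs. Its
variance, Eq.~(\ref{eq:upper}), has no such logarithm and is optimal for that event sample up to a
fixed factor.
\item A combined sum rule, Eq.~(\ref{eq:combined}), that carries the measurement below the jet
threshold.
\end{itemize}

Several ingredients have a long history. Carlitz, Collins, and Mueller \cite{ccm} related two-jet events
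to the first moment of $\Delta g$. Extractions of $\Delta g$ from dijets were simulated for a polarized
HERA \cite{fkm,deroeck}, where an error of $0.2$ was projected for $0.0015<x<0.32$, and dijets have
also been studied for the EIC \cite{raedel,page}. Weighting events by their analyzing power is an
established method \cite{weights}. The leading order (LO) evolution equation has been inverted for the
unpolarized \cite{block} and polarized \cite{taghavi} gluon, and the special role of the first moment in
scaling violations is discussed in Ref.~\cite{fbr}. To our knowledge, the error bounds, the weights that
attain them, and the combined sum rule are new.

The scope is narrower than that of a global fit in two respects. The bounds are statistical and hold at
LO for an ideal detector. They also concern running integrals, and the complete moments need a further
hypothesis, which we state explicitly. All numbers follow from the closed expressions below, without
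fits or simulations.

Section II specifies the running scenario and the cross sections. Section III treats inclusive data and
Sec.~IV the two sum rules. Section V turns to $\Delta\Sigma$ and ${\cal L}$, and Sec.~VI concludes.

\section{Event Rates and Statistical Accuracy for polarized DIS at an EIC}

We adopt the scenario of Ref.~\cite{ass}. It has three runs with squared c.m.s.\ energies
$s_i=6000$, $15000$, and $20000\,\mathrm{GeV}^2$, each with $L_{\rm int}=10\,\mathrm{fb}^{-1}$ and a
product of beam polarizations $P=0.49$. The cuts are $Q^2\ge Q_0^2=1\,\mathrm{GeV}^2$ and
$0.01\le y\le0.95$. The cut on the hadronic mass affects only $x>0.8$ and is ignored. PDFs and structure
functions without a scale argument are taken at $\mu^2=10\,\mathrm{GeV}^2$, with $\alpha_s=0.25$ and
four massless flavors, so that $E\equiv\sum_qe_q^2=10/9$. The luminosity enters through
\begin{equation}
\Lambda\equiv\alpha^2P^2L_{\rm int}=4.98\times10^7\,\mathrm{GeV}^2 .
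\end{equation}

Events with relative beam helicity $\lambda=\pm1$ are Poisson distributed with intensity
$\frac12L_{\rm int}(d\sigma+\lambda P\,d\Delta\sigma)$. For any weight $\omega$, the event sum
$O[\omega]=(L_{\rm int}P)^{-1}\sum_{\rm events}\lambda\,\omega$ therefore has mean and variance
\begin{equation}
\label{eq:meanvar}
\langle O\rangle=\sum_i\int\omega\,d\Delta\sigma,\qquad
V[O]=\frac{1}{L_{\rm int}P^2}\sum_i\int\omega^2d\sigma .
\end{equation}
Conversely, let a variation of the PDFs change $G$ by $\delta G$ and $d\Delta\sigma$ by
$\delta d\Delta\sigma$. Its Fisher information is
$L_{\rm int}P^2\sum_i\int(\delta d\Delta\sigma)^2/[d\sigma(1-P^2A^2)]$, where the asymmetry
$A=d\Delta\sigma/d\sigma$ obeys $|A|\le1$. By the Cram\'er--Rao inequality, every estimator of $G$ that
is unbiased for all PDFs has a variance
\begin{equation}
\label{eq:cr}
V\ge\frac{(1-P^2)(\delta G)^2}{\Delta\chi^2},\qquad
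\Delta\chi^2=L_{\rm int}P^2\sum_i\int\frac{(\delta d\Delta\sigma)^2}{d\sigma}.
\end{equation}
Maximizing this ratio amounts to a Lagrange multiplier scan over all functions. We evaluate each mean
and variance at its first non-vanishing order in $\alpha_s$ and quote $1.645\sqrt V$ as the 90\% C.L.\
error. No tolerance factor is applied, unlike in Ref.~\cite{ass}.

Let $Y_\pm=1\pm(1-y)^2$, $D=Y_-/Y_+$, and $\phi(y)=Y_-D/y^2=(2-y)^2/Y_+$. The function $\phi$ is
decreasing and obeys $2-y\le\phi\le2$. The inclusive cross sections are
\begin{equation}
\label{eq:born}
\{d\sigma,\,d\Delta\sigma\}=\frac{2\pi\alpha^2}{s}\frac{dx}{x}\frac{dy}{y^2}
\left\{Y_+\frac{F_2}{x},\;2Y_-g_1\right\}.
\end{equation}
For any function $v(x)$, Eqs.~(\ref{eq:meanvar}) and (\ref{eq:born}) show that the weight
\begin{equation}
\label{eq:wb}
\omega_B[v]=\frac{x\,v(x)D}{2\pi\alpha^2n(x)},\qquad n(x)=\sum_i\frac1{s_i}\int dy\,\phi,
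\end{equation}
measures $\int dx\,2v\,g_1$ with variance $V_B=(2\pi\Lambda)^{-1}\int dx\,v^2F_2/n$.

In an event with two jets of invariant mass $M$, the incoming parton has momentum fraction
$\xi=x(1+M^2/Q^2)$. We define $\eta=x/\xi$ and $z=p_N\cdot p_{\rm jet}/p_N\cdot q$, and write
$\bar\eta=1-\eta$, $\bar z=1-z$. In terms of $\sigma=\xi s$, the virtuality and the jet transverse
momentum in the Breit frame are
\begin{equation}
\label{eq:kin}
Q^2=\eta\,y\,\sigma,\qquad k_T^2=z\bar z\,\bar\eta\,y\,\sigma .
\end{equation}
With $d\nu=dy\,d\eta\,dz/(y^2\eta)$, the azimuthally integrated two-jet cross sections are
\begin{align}
d\sigma&=\frac{\alpha^2\alpha_s}{s}\frac{d\xi}{\xi}\,d\nu
\left[E\,g(\xi)\,U_g+\frac{F_2(\xi)}{\xi}\,U_q\right],\qquad U_f=Y_+C_f^T+2(1-y)C_f^L,\nonumber\\
d\Delta\sigma&=\frac{\alpha^2\alpha_s}{s}\frac{d\xi}{\xi}\,d\nu\,Y_-
\left[E\,\Delta g(\xi)\,\Delta C_g+2g_1(\xi)\,\Delta C_q\right].
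\label{eq:twojet}
\end{align}
The coefficients are the real emission terms of semi-inclusive DIS \cite{dfsv}. With $C_F=4/3$ and
$\zeta=(z^2+\bar z^2)/(2z\bar z)\ge1$, they read
\begin{align}
C_g^T&=(\eta^2+\bar\eta^2)\zeta,& C_g^L&=4\eta\bar\eta,& \Delta C_g&=(2\eta-1)\zeta,\nonumber\\
C_q^T&=C_F\left[\frac{\eta^2+z^2}{\bar\eta\bar z}+2+2\eta z\right],& C_q^L&=4C_F\eta z,&
\Delta C_q&=C_F\left[\frac{\eta^2+z^2}{\bar\eta\bar z}+2\eta+2z\right].
\label{eq:coeff}
\end{align}

Our general formulae hold for any PDFs. To turn them into numbers we take the following rounded
envelopes of the measured unpolarized distributions \cite{unpol} as inputs:
\begin{align}
&\rho(\xi)\equiv1.07\,\xi g(\xi)+3.2\,F_2(\xi)\le\xi^{-1/2}\quad(\xi\ge10^{-3}),
&&\int_0^1dx\,F_2\le0.2,\label{eq:envup}\\
&F_2(x)\ge0.35\quad(10^{-3}\le x\le0.1),
&&\int_{0.1}^1dx\,F_2\ge0.1 .\label{eq:envlow}
\end{align}
For orientation, $\rho$ is about $18$, $8$, and $2.7$ at $\xi=10^{-3}$, $10^{-2}$, and $10^{-1}$.
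Four further upper limits on $F_2$ are listed in Tab.~\ref{tab:slope}. No polarized input is used for
$G$.

For $x\ge10^{-3}$ every run covers $1/6\le y\le0.95$, where $\int dy\,\phi>1.3$. With
$\sum_is_i^{-1}=2.833\times10^{-4}\,\mathrm{GeV}^{-2}$, a function $v$ supported at $x\ge10^{-3}$ has
\begin{equation}
\label{eq:vb}
V_B\le1.74\times10^{-6}\,\max v^2 .
\end{equation}

\section{Limits on $\mathbf{\Delta g}$ from Inclusive EIC data}

To first order in $\alpha_s$, with $t=\ln(Q^2/\mu^2)$ and $c=\alpha_sE/4\pi$,
\begin{equation}
\label{eq:slope}
g_1(x,Q^2)=g_1(x)+t\left[\frac{\alpha_s}{2\pi}\Delta P_{qq}\otimes g_1+c\,S(x)\right],\qquad
S(x)=\int_x^1\frac{d\xi}{\xi}\left(\frac{2x}{\xi}-1\right)\Delta g(\xi).
\end{equation}
If the quark densities are arbitrary, so is $g_1(x)$. All information on the gluon then resides in $S$.

Define $W(x)=2\ln(x/x_{\min})+3$ and $x_0=x_{\min}/e$, so that $W(x_0)=1$. Differentiation confirms
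that
\begin{equation}
\label{eq:primitive}
\int\frac{dx}{\xi}\left(\frac{2x}{\xi}-1\right)W=\frac{x^2}{\xi^2}(W-1)-\frac{x}{\xi}(W-2).
\end{equation}
The right-hand side equals $1$ at $x=\xi$. Taking $x_{\min}$ or $x_0$ as the lower limit gives
\begin{align}
G(x_{\min})&=\int_{x_{\min}}^1dx\,WS+x_{\min}S(x_{\min}),\label{eq:inv}\\
\tilde G(x_{\min})&\equiv\int_{x_0}^1d\xi\left(1-\frac{x_0}{\xi}\right)\Delta g(\xi)
=\int_{x_0}^1dx\,WS .\label{eq:smooth}
\end{align}
The quantity $\tilde G$ is a running integral with a soft edge, whose mean position in $\ln\xi$ is
$\ln x_{\min}$.

The weight $W$ is largest at \emph{large} $x$. The reason is that the kernel in Eq.~(\ref{eq:slope})
has zero first moment. A term $\delta\Delta g=\epsilon/\xi$ for $\xi<x_1$ shifts $G$ by
$\epsilon\ln(x_1/x_{\min})$, yet it produces only $\delta S=(\epsilon/x_1)(1-x/x_1)$, with no $1/x$
rise. Data at small $x$ are thus nearly blind to a constant added to $x\Delta g$.

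We now quantify this. Suppose that other experiments fix all PDFs exactly above some $x_1$; the case
$x_1=1$ describes EIC data alone. Then every unbiased estimator of $G(x_{\min})$ built from inclusive
EIC data satisfies
\begin{equation}
\label{eq:lower}
V\ge\frac{1-P^2}{K}\int_{x_{\min}}^{x_1}dx\,\frac{F_2(x)\,W^2(x)}{H(x)},\qquad
K=8\pi\Lambda c^2=6.11\times10^5\,\mathrm{GeV}^2 .
\end{equation}
Here $H$ measures the lever arm in $t=\ln(xys_i/\mu^2)$,
\begin{equation}
\label{eq:h}
H(x)=\min_\tau\sum_i\frac1{s_i}\int dy\,\phi(y)\,(t-\tau)^2,
\end{equation}
and we call the minimizing value $\tau(x)$.

To derive Eq.~(\ref{eq:lower}), take any smooth $\delta S$ with support inside $(x_{\min},x_1)$. The
kernel in Eq.~(\ref{eq:slope}) has Mellin transform $(j-1)/[j(j+1)]$, with reciprocal $j+2+2/(j-1)$.
Hence $\delta S$ is generated by
\begin{equation}
\delta\Delta g(\xi)=\frac2\xi\int_\xi^1dx\,\delta S(x)+2\,\delta S(\xi)-\xi\,\delta S'(\xi).
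\end{equation}
This vanishes above $x_1$. It can be cut off below the smallest accessible $x$ without affecting any
data, so it is compatible with a finite first moment. Vary the quarks at the same time so that
$\delta g_1(x)=-c\,\tau(x)\,\delta S(x)$. To first order in $\alpha_s$ one then has
$\delta g_1(x,Q^2)=c\,(t-\tau)\,\delta S$, and Eqs.~(\ref{eq:cr}), (\ref{eq:born}), and (\ref{eq:inv})
give
\begin{equation}
\delta G=\int dx\,W\,\delta S,\qquad \Delta\chi^2=K\int dx\,\frac{H}{F_2}\,(\delta S)^2 .
\end{equation}
Letting $\delta S$ approach $WF_2/H$ proves Eq.~(\ref{eq:lower}).

The same integrand appears in the variance of an explicit estimator. Give inclusive events with
$x_0<x<x_1$ the weight
\begin{equation}
\label{eq:ws}
\omega_S=\frac{x\,W(x)\,D\,(t-\tau)}{4\pi\alpha^2c\,H(x)} .
\end{equation}
By the definition of $\tau$, the term $g_1(x)$ in Eq.~(\ref{eq:slope}) drops out of the mean. The
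$\Delta P_{qq}$ term is a linear functional of $g_1$ and is subtracted with a weight (\ref{eq:wb}), at
a relative cost of ${\cal O}(\alpha_s^2)$ in the variance. What remains measures
$\int_{x_0}^{x_1}dx\,WS$, and Eq.~(\ref{eq:meanvar}) gives its variance as
\begin{equation}
\label{eq:vs}
V_S=\frac1K\int_{x_0}^{x_1}dx\,\frac{F_2W^2}{H} .
\end{equation}
The proof of Eq.~(\ref{eq:lower}) applies to $\tilde G$ with the lower limit $x_0$. For $\tilde G$ the
bound is therefore attained, up to the factor $1-P^2=0.76$.

For a numerical value, use $\phi\le2$ and extend the $y$ range to $(0,1)$, on which $\ln y$ has unit
variance. The variance of $\ln s_i$ with weights $1/s_i$ is $0.270$. Thus
$H\le2(1+0.270)\sum_is_i^{-1}=7.2\times10^{-4}\,\mathrm{GeV}^{-2}$. From
$\int dx\,W^2=x(W^2-4W+8)$ and Eq.~(\ref{eq:envlow}) we find, for $x_{\min}=10^{-3}$,
\begin{equation}
\int_{x_{\min}}^1dx\,F_2W^2\ge0.35\times10.8+0.1\times149>18.6,\qquad V\ge0.032 .
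\end{equation}
The 90\% C.L.\ error is at least $\pm0.29$. Even with perfect knowledge of all PDFs above $x_1=0.05$,
the integral exceeds $1.43$ and the error is at least $\pm0.08$. The much narrower band of
Ref.~\cite{ass} must therefore owe a substantial part of its precision to the functional form or to the
other data in that fit.

\section{Sum Rules for $\mathbf{\Delta g}$ and Impact of Two-Jet data}

In two-jet events $\xi$ is measured, so no kernel has to be inverted. We select events with
$k_T\ge k_0$ and $\eta\le1/6$, in addition to the DIS cuts, and define
\begin{equation}
\label{eq:n}
u=D\,(2\eta-1)\,\bar\eta,\qquad
N(\sigma)=\int d\nu\,u\,Y_-\Delta C_g=\int dy\,\phi\int\frac{d\eta}{\eta}(1-2\eta)^2\bar\eta\int dz\,\zeta .
\end{equation}
The integrals run over the selected region. By Eq.~(\ref{eq:kin}) this region grows with $\sigma$, so
$N$ is non-decreasing. For the three runs together we set
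\begin{equation}
I(\xi)=\sum_i\frac{N(\xi s_i)}{s_i},\qquad
r(\xi)=\frac1{I(\xi)}\sum_i\frac1{s_i}\int d\nu\,u\,Y_-\Delta C_q .
\end{equation}
Let $w(\xi)$ be any window function supported where $I>0$. Give the selected events the weight
\begin{equation}
\label{eq:wj}
\omega_J[w]=\frac{\xi\,w(\xi)\,u}{\alpha^2\alpha_sE\,I(\xi)},
\end{equation}
and all other events the weight $\omega_B[-wr/E]$. Then
\begin{equation}
\label{eq:sumrule}
\big\langle O[\omega_J]+O[\omega_B]\big\rangle=\int d\xi\,w(\xi)\,\Delta g(\xi)+{\cal O}(\alpha_s)
\end{equation}
for arbitrary helicity PDFs, and the variance obeys
\begin{equation}
\label{eq:upper}
V\le V_J+V_B,\qquad V_J=\frac{1}{\Lambda\alpha_sE}\int d\xi\,\frac{w^2(\xi)\,\rho(\xi)}{I(\xi)},
\qquad |r|\le4 .
\end{equation}
The choice $w=\theta(\xi-x_{\min})$ yields $G(x_{\min})$.

For the mean, Eqs.~(\ref{eq:meanvar}) and (\ref{eq:twojet}) give
$\langle O[\omega_J]\rangle=\int d\xi\,w\,[\Delta g+2r g_1/E]$. The inclusive weight cancels the second
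term. Leaving the selected events out of the inclusive sum is an ${\cal O}(\alpha_s)$ effect, and it
makes the two samples disjoint, so that their variances add. Quarks enter both sums only through the
combination $g_1$. This is why no flavor separation or SU(3) relation is needed.

For the variance, note that $u$ and the cuts are symmetric under $z\leftrightarrow\bar z$. We may
therefore symmetrize the quark coefficients. With $p=z\bar z\le1/4$ and $z^3+\bar z^3=1-3p$,
Eq.~(\ref{eq:coeff}) gives for $\eta\le1/6$
\begin{align}
\bar\eta\,(C_g^T+C_g^L)/\zeta&\le\bar\eta\,(1+2\eta\bar\eta)\le1.07,\label{eq:b1}\\
\bar\eta\,(C_q^T+C_q^L)/\zeta&=C_F\frac{1+\eta^2-3p+2p\bar\eta(2+3\eta)}{1-2p}
\le C_F\left(\tfrac52+\eta-\eta^2\right)\le3.52,\label{eq:b2}\\
0\le\bar\eta\,\Delta C_q/\zeta&=C_F\frac{1+\eta^2-3p+2p\bar\eta(1+2\eta)}{1-2p}
\le C_F\left(\tfrac32+\eta\right)\le\tfrac{20}{9}.\label{eq:b3}
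\end{align}
The two fractions are monotonic in $p$ and largest at $p=1/4$. Since $U_f\le Y_+(C_f^T+C_f^L)$, we have
pointwise
\begin{equation}
u^2U_f\le\big(u\,Y_-\Delta C_g\big)\,\bar\eta\,(C_f^T+C_f^L)/\zeta .
\end{equation}
Using $3.52/E<3.2$, we obtain
\begin{equation}
V[O[\omega_J]]=\frac1{\Lambda\alpha_sE}\int d\xi\,\frac{w^2}{I^2}\sum_i\frac1{s_i}\int d\nu\,u^2
\left[\xi g\,U_g+\frac{F_2}{E}U_q\right]\le V_J .
\end{equation}
Finally, $\bar\eta(1-2\eta)\ge5/9$ and Eq.~(\ref{eq:b3}) give $|\Delta C_q/\Delta C_g|\le4$, hence
$|r|\le4$. This proves Eq.~(\ref{eq:upper}).

Little can be gained from other weights. By the same algebra, $\bar\eta\,C_g^T/\zeta\ge0.6$ and
$\bar\eta\,C_q^T/\zeta\ge C_F$, so that $\xi gU_g+F_2U_q/E\ge\frac38\rho\,Y_+\zeta/\bar\eta$. A variation
of $\Delta g$ alone then has $\Delta\chi^2\le\frac83\Lambda\alpha_sE\int d\xi\,(\delta\Delta g)^2I/\rho$
in the selected sample. Inserting $\delta\Delta g\propto w\rho/I$ into Eq.~(\ref{eq:cr}) gives
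$V\ge\frac38(1-P^2)V_J$. Without jet flavor tagging, no unbiased analysis of this sample improves on
$\sqrt{V_J}$ by more than a factor of $1.9$, even if $g_1$ is known exactly.

The PDFs enter Eq.~(\ref{eq:upper}) as momentum densities. Since
$F_2\le\frac49\xi\sum_q(q+\bar q)$, the momentum sum rule gives $\int_0^1d\xi\,\rho\le1.43$. For a single
run, Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) thus imply
\begin{equation}
\label{eq:contrast}
V_J\le\frac{s}{\Lambda}\,\frac{1.43}{\alpha_sE\,N(x_{\min}s)},\qquad
V_{\rm incl}\ge\frac{s}{\Lambda}\,\frac{\pi(1-P^2)}{\alpha_s^2E^2}\int_{x_{\min}}^1dx\,F_2
\left(2\ln\frac{x}{x_{\min}}+3\right)^2 .
\end{equation}
The first bound contains no PDF at all. If the energy is raised and $x_{\min}$ lowered at fixed
$x_{\min}s$, it stays constant in units of $s/\Lambda$. The second grows like $\ln^2x_{\min}$ and carries
an extra power of $1/\alpha_s$.

To evaluate Eq.~(\ref{eq:upper}) we need a lower bound on $N$. Put $y_t=4.8\,k_0^2/\sigma$ and assume
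$0.01\le y_t\le0.95$ and $k_0^2\ge2Q_0^2$. By Eq.~(\ref{eq:kin}), the selected region contains the set
\begin{equation}
y_t\le y\le0.95,\qquad \frac{Q_0^2}{y\sigma}\le\eta\le\frac16,\qquad z\bar z\ge\frac{y_t}{4y}.
\end{equation}
With $a=Q_0^2/(y\sigma)$ and $\beta=\sqrt{1-y_t/y}$, the $\eta$ and $z$ integrals over this set are
\begin{equation}
X(y)=\ln\frac1{6a}-\frac{59}{81}+5a-4a^2+\frac43a^3,\qquad Z(y)=\ln\frac{1+\beta}{1-\beta}-\beta .
\end{equation}
Both increase with $y$, so the average of $XZ$ is at least the product of the averages (Chebyshev's
inequality). The function $X$ is concave, because $dX/dy\propto a(1-2a)^2(1-a)$ increases with $a$ for
$a\le1/8$. Its average is therefore at least the mean of its end values. Integration by parts gives
$\int_{y_t}^ydy'Z=y\,(Z-\beta)$. Since $0.95\,\phi(0.95)>1$, we arrive at
\begin{equation}
\label{eq:nlow}
N(\sigma)\ge\frac{X(y_t)+X(0.95)}{2}\left[\ln\frac{1+\beta}{1-\beta}-2\beta\right]_{y=0.95}.
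\end{equation}
For $y_t>0.95$ we use $N\ge0$.

\begin{table}[tbh]
\caption{\label{tab:jets} Evaluation of Eq.~(\ref{eq:upper}). Each bin extends to the next lower edge,
the last one to $\xi=1$. $I$ is the lower bound from Eq.~(\ref{eq:nlow}) at the lower edge, in
$10^{-5}\,\mathrm{GeV}^{-2}$, rounded down. $R=\int d\xi\,\xi^{-1/2}$ over the bin is rounded up, and
$R/I$ is in $\mathrm{GeV}^2$. The window $w_J$ is defined in Eq.~(\ref{eq:combined}).}
\begin{ruledtabular}
\begin{tabular}{c|cccc|ccc}
&\multicolumn{4}{c|}{$k_0^2=20\,\mathrm{GeV}^2$, $x_{\min}=10^{-2}$}
&\multicolumn{3}{c}{$k_0^2=2\,\mathrm{GeV}^2$, $x_{\min}=10^{-3}$}\\
lower edge$/x_{\min}$&$I$&$R$&$R/I$&$\max w_J^2$&$I$&$R$&$R/I$\\ \hline
1   &6.5 &0.045&693&3.3&1.1&0.0143&1300\\
1.5 &15.5&0.072&465&4.8&3.3&0.0226&685\\
2.5 &36  &0.131&364&4.8&9.3&0.0415&447\\
5   &86  &0.186&217&3.5&26 &0.0586&226\\
10  &152 &0.463&305&2.3&55 &0.147 &268\\
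30  &290 &0.905&313&1.4&130&1.654 &1273\\ \hline
sum &    &     &2357&  &   &      &4199\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:jets} combines Eqs.~(\ref{eq:nlow}) and (\ref{eq:envup}) with the monotonicity of $I$.
For example, at $\xi=10^{-2}$ and $k_0^2=20\,\mathrm{GeV}^2$ the three runs give $N\ge0$, $0.357$, and
$0.827$. We have $\Lambda\alpha_sE=1.383\times10^7\,\mathrm{GeV}^2$, and Eq.~(\ref{eq:vb}) with
$|v|\le4/E$ gives $V_B\le2.3\times10^{-5}$. The resulting 90\% C.L.\ errors are
\begin{equation}
\label{eq:numbers}
\begin{array}{llll}
k_0\simeq4.5\,\mathrm{GeV},\quad&x_{\min}=0.05:\quad&V_J\le0.61\times10^{-4},\quad&\delta G\le0.016,\\
k_0\simeq4.5\,\mathrm{GeV},&x_{\min}=10^{-2}:&V_J\le1.71\times10^{-4},&\delta G\le0.023,\\
k_0\simeq1.4\,\mathrm{GeV},&x_{\min}=10^{-3}:&V_J\le3.04\times10^{-4},&\delta G\le0.030 .
\end{array}
\end{equation}
The first line uses the last three bins. It is about four times more precise than the value
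$0.20^{+0.06}_{-0.07}$ of Ref.~\cite{dssv}, in a region where inclusive EIC data were found to add little
\cite{ass}. The third line is below the $\pm0.037$ of the parametrized fit at equal luminosity, and
almost ten times below the limit for inclusive data alone. It is a parton level statement, however.
At $k_T\simeq1.4$~GeV hadronization corrections will be large, and we do not control them.

The region $x\simeq10^{-3}$ can also be reached with hard jets only. The jets fix the constant in
$x\Delta g$ that scaling violations miss, and scaling violations take over below some $x_1$. Let
$\ell=\ln(x_1/x_0)$. By Eq.~(\ref{eq:primitive}), the integral $\int_{x_0}^{x_1}dx\,WS$ weights
$\Delta g(\xi)$ with $1-x_0/\xi$ for $x_0<\xi<x_1$. For $\xi>x_1$ the weight is
$2\ell x_1^2/\xi^2-(2\ell-1)x_1/\xi-x_0/\xi$. Subtracting from Eq.~(\ref{eq:smooth}) gives the identity
\begin{equation}
\label{eq:combined}
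\tilde G(x_{\min})=\int_{x_1}^1d\xi\,w_J(\xi)\,\Delta g(\xi)+\int_{x_0}^{x_1}dx\,W(x)S(x),\qquad
w_J=\left(1-\frac{x_1}{\xi}\right)\left(1+2\ell\,\frac{x_1}{\xi}\right).
\end{equation}
The first term is measured by Eq.~(\ref{eq:sumrule}) and the second by Eq.~(\ref{eq:ws}). The scaling
violations at large $x$, which dominate Eq.~(\ref{eq:lower}), no longer appear.

\begin{table}[tbh]
\caption{\label{tab:slope} Evaluation of Eq.~(\ref{eq:vs}) for $x_{\min}=10^{-3}$ and $x_1=10^{-2}$.
$H$ is a lower bound at the lower edge, in $10^{-5}\,\mathrm{GeV}^{-2}$. The other entries are upper
bounds, those on $F_2$ being inputs.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
range of $10^3x$&$H$&$\int dx\,W^2$&$F_2$&$\int dx\,F_2W^2/H$ $[\mathrm{GeV}^2]$\\ \hline
$1/e$--1&6.4&0.0032&1.25&63\\
1--2.5  &17 &0.0251&1.00&148\\
2.5--5  &29 &0.0790&0.85&232\\
5--10   &37 &0.246 &0.75&499\\
\end{tabular}
\end{ruledtabular}
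\end{table}

Take $x_{\min}=10^{-3}$, $x_1=10^{-2}$, and $k_0^2=20\,\mathrm{GeV}^2$. Table~\ref{tab:jets} gives
$\sum w_J^2R/I<8200\,\mathrm{GeV}^2$, and $V_B\le1.1\times10^{-4}$. The standard deviation of the first
term is thus below $0.027$. For the second term, $\phi\ge2-y$ implies $H\ge M_2-M_1^2/M_0$ with the
elementary integrals $M_k=\sum_is_i^{-1}\int dy\,(2-y)\,t^k$. The function $H$ is non-decreasing,
because the $y$ ranges grow with $x$. Table~\ref{tab:slope} then gives
$V_S\le942\,\mathrm{GeV}^2/K$, or $\sqrt{V_S}<0.040$.

Whatever the correlation between the two terms, the total standard deviation is at most $0.067$. At
90\% C.L.,
\begin{equation}
\label{eq:combnum}
\delta\tilde G(10^{-3})\le0.035\,\sqrt{100\,\mathrm{fb}^{-1}/L_{\rm int}} .
\end{equation}
At $10\,\mathrm{fb}^{-1}$ per energy this bound is $0.11$ and does not match Ref.~\cite{ass}. It does so
at $100\,\mathrm{fb}^{-1}$, the luminosity assumed for protons in Ref.~\cite{zhou}.

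The freedom from a parametrization persists order by order in perturbation theory. With infrared safe
jets and cuts and a smooth window, collinear factorization turns the right-hand side of
Eq.~(\ref{eq:sumrule}) into
$\int d\xi\,[({\cal K}_gw)\Delta g+\sum_q({\cal K}_qw)\Delta q]$. The ${\cal K}_f$ are calculable linear
operators with ${\cal K}_g=1+{\cal O}(\alpha_s)$ and ${\cal K}_q={\cal O}(\alpha_s)$. The dijet mass cannot
exceed the photon-parton c.m.s.\ energy, so the reconstructed $\xi$ never exceeds the true one. Each
${\cal K}_f$ therefore preserves the property of vanishing below $x_{\min}$. So does the formal series
${\cal K}_g^{-1}=\sum_m(1-{\cal K}_g)^m$, which supplies the corrected window. No PDF below $x_{\min}$ is
needed at any order, although the quark flavors above $x_{\min}$ must be separated starting at relative
${\cal O}(\alpha_s)$. The NLO cross sections are available \cite{bdp}. We have not evaluated these
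corrections, which can be sizable.

\section{Prospects for $\mathbf{\Delta\Sigma}$ and the total OAM contribution}

At LO, photon exchange on a proton measures a single combination of quark flavors. For $\Delta\Sigma$
we therefore need the axial charges, as does Ref.~\cite{ass}. We take $a_3=1.269(3)$ and
$a_8=0.586(31)$ \cite{zhou} and neglect the charm helicity. Then
$\Delta\Sigma=9\int_0^1dx\,g_1-(3a_3+a_8)/4$, and Eq.~(\ref{eq:spinsum}) becomes
\begin{equation}
\label{eq:oam}
{\cal L}={\cal L}(x_{\min})-\int_0^{x_{\min}}dx\,h,\qquad
{\cal L}(x_{\min})\equiv\frac12+\frac{3a_3+a_8}{8}-\int_{x_{\min}}^1dx\,h,\qquad
h=\Delta g+\frac92g_1 .
\end{equation}
The integral of $h$ above $x_{\min}$ is measured by $\omega_J$ together with $\omega_B[9/4-r/E]$. Now
$|v|\le5.85$, so $V_B\le6.0\times10^{-5}$. The axial charges add $1.7\times10^{-5}$ to the variance. With
the cuts and the values of $V_J$ in Eq.~(\ref{eq:numbers}), we find at 90\% C.L.
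\begin{equation}
\delta{\cal L}(10^{-2})\le0.026,\qquad\delta{\cal L}(10^{-3})\le0.033 .
\end{equation}
The second value is again a parton level one. For $\Delta\Sigma$, with the integral of $g_1$ truncated
in the same way, $v=9/2$ gives an error of at most $0.017$ including the axial charges. A violation of
SU(3) symmetry by 20\% in $a_8$ would shift ${\cal L}$ by $0.015$ and leave $G$ unchanged. The $\pm0.05$
quoted for ${\cal L}$ in Ref.~\cite{ass} includes an extrapolation to $x=10^{-6}$ and is not directly
comparable.

The last term in ${\cal L}$ cannot be bounded by data alone, since a change of $\Delta g$ below the
smallest accessible $x$ alters no cross section. It can be bounded under a hypothesis that is much
weaker than a parametrization. Suppose that for some $\gamma<1$ and $x_2>x_{\min}$, the function
$x^\gamma h(x)$ has a fixed sign and non-decreasing modulus on $(0,x_2]$. Then $|h(x)|$ lies below
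$|h(x_{\min})|(x_{\min}/x)^\gamma$ for $x<x_{\min}$ and above it for $x_{\min}<x\le x_2$. Integrating
both inequalities gives
\begin{equation}
\label{eq:tail}
0\le\frac{\int_0^{x_{\min}}dx\,h}{\int_{x_{\min}}^{x_2}dx\,h}\le
\frac{1}{(x_2/x_{\min})^{1-\gamma}-1} .
\end{equation}
The denominator on the left is measured by the same event sums with a different window. For
$\gamma=1/2$ and $x_2=10\,x_{\min}$, the unmeasured part is at most $0.47$ times the contribution of the
lowest measured decade. The same argument applies to $\Delta g$ alone. Whether QCD satisfies this
hypothesis is an open question of small-$x$ dynamics.

\section{Summary and Conclusions}

We have bounded the statistical precision with which an EIC can determine the running integral of the
gluon helicity when nothing is assumed about the shape or flavor structure of the helicity PDFs.

Inclusive scaling violations are poorly suited to this task on their own. They are nearly blind to a
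constant in $x\Delta g$, and in the scenario of Ref.~\cite{ass} they cannot do better than $\pm0.29$ at
$x_{\min}=10^{-3}$. Two-jet events from the same runs obey a sum rule whose variance is controlled by
the momentum that the partons carry. It gives at most $\pm0.023$ down to $x=10^{-2}$ with jets above
$4.5$~GeV, and at parton level at most $\pm0.030$ down to $x=10^{-3}$. Combined with scaling violations
below $x=10^{-2}$, hard jets suffice to reach $x\simeq10^{-3}$ with $\pm0.035$ for
$100\,\mathrm{fb}^{-1}$ per energy. A precision that Ref.~\cite{ass} obtained within a functional ansatz
is thus statistically within reach without one.

An experimental analysis will have to add NLO corrections, hadronization, detector effects, and
systematic errors, none of which are included here. The complete moments, and with them the total OAM,
remain conditional on a small-$x$ hypothesis such as the one behind Eq.~(\ref{eq:tail}).

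\end{document}
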